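# Random matrices: Fluctuations of the spectrum under infinite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an $n\times n$ matrix $A_n$ with i.i.d. real entries whose tail is regularly varying of index $-\alpha$, where $0<\alpha<2$. We prove that the smooth linear statistics of its rescaled eigenvalues obey a central limit theorem on the scale $\sqrt n$. The limit involves only the moduli of the eigenvalues. We prove a similar theorem for the logarithm of the characteristic polynomial. In particular, with $\gamma$ Euler's constant and $\psi=\Gamma'/\Gamma$,
$$\frac{\log|\det A_n|-\operatorname{med}\log|\det A_n|}{\sqrt n}\to\mathbf N\Big(0,\ \frac{\pi^2}{12}\Big(\frac4{\alpha^2}-1\Big)+\frac{\gamma+\psi(\alpha/2)}{\alpha}\Big).$$
The entries need not be symmetric or have a density.

## 1. Introduction

Throughout, $A_n$ is an $n\times n$ matrix filled with independent copies of a real atom variable $\xi$. For $0<\alpha<2$, we say that $\xi$ satisfies *condition $H_\alpha$* if $t\mapsto\mathbf P(|\xi|>t)$ is regularly varying of index $-\alpha$. Choose $b_n$ with $n\mathbf P(|\xi|>b_n)\to1$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $X:=A_n/b_n$.

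For light tails, the fluctuations around the circular law are well understood. Rider and Silverstein [15] treated analytic test functions, Rider and Virág [16] the Ginibre ensemble, and Cipolloni, Erdős and Schröder [9] general entries and smooth test functions. In all these cases the linear statistics have fluctuations of order one. For the determinant, Nguyen and Vu [14] proved a central limit theorem on the scale $\sqrt{\log n}$. Bao, Pan and Zhou [3] extended it to bounded fourth moments. Liu, Shao, Shi and Xu [12] recently studied how it changes beyond that assumption.

Much less is known under $H_\alpha$. In 2011, Bordenave, Caputo and Chafaï [6] proved a law of large numbers for the $\lambda_i$, for entries with a bounded density. For *Hermitian* heavy-tailed matrices, Benaych-Georges, Guionnet and Male [4] obtained Gaussian fluctuations of order $\sqrt n$ for regular test functions. Their theorem does not reach the non-Hermitian problem, where Girko's formula requires the logarithm of the singular values. The contribution of the small singular values must then be controlled up to $o(\sqrt n)$, whereas $o(n)$ suffices in [6]. Local results for heavy-tailed matrices appear in [1, 8, 13].

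To our knowledge, no fluctuation theorem has been proved under $H_\alpha$, either for the linear statistics of the $\lambda_i$ or for the determinant. We prove both. We write med for a median.

**Theorem 1.1 (Main theorem).** *Assume $H_\alpha$. There is a continuous covariance kernel $K$ on $[0,\infty)^2$, depending only on $\alpha$, such that for every real $f\in C_c^2(\mathbf C)$,*
$$\frac{\sum_if(\lambda_i)-\operatorname{med}\sum_if(\lambda_i)}{\sqrt n}\to\mathbf N(0,V(f)),$$
*where*
$$V(f)=\frac1{4\pi^2}\iint\nabla^2f(z)\,\nabla^2f(z')\,K(|z|,|z'|)\,d^2z\,d^2z'.$$
*The form $V$ is not identically zero.*

Thus $V(f)$ depends only on the radial average of $f$, and purely angular statistics fluctuate by $o(\sqrt n)$.

**Theorem 1.2 (Characteristic polynomial).** *Assume $H_\alpha$. The finite-dimensional distributions of*
$$z\mapsto n^{-1/2}\big(\log|\det(X-z)|-\operatorname{med}\log|\det(X-z)|\big)$$
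*converge to those of the centered Gaussian field with covariance $K(|z|,|z'|)$. Moreover,*
$$K(0,0)=\frac{\pi^2}{12}\Big(\frac4{\alpha^2}-1\Big)+\frac{\gamma+\psi(\alpha/2)}\alpha>0,\tag{1.1}$$
*and, in probability,*
$$\frac1n\log|\det X|\to\gamma\Big(\frac2\alpha-1\Big)+\frac1\alpha\Big(\log\frac{\Gamma(1-\alpha/2)}{\Gamma(1+\alpha/2)}-1\Big).\tag{1.2}$$

For example, with standard Cauchy entries, $|\det A_n|=n!\,(4e^\gamma/\pi+o(1))^n$. The fluctuations of its logarithm are Gaussian with variance $(\pi^2/4-2\log2)n$. We do not determine the medians up to $o(\sqrt n)$; they may depend on finer features of the tail.

The kernel is defined in (2.5) below, and its diagonal is explicit. Put $\beta:=\alpha/2$, and let $S,S'$ be independent with $\mathbf Ee^{-tS}=\mathbf Ee^{-tS'}=e^{-t^\beta}$. The function
$$\Phi_r(\theta):=\Gamma(1-\beta)\,\mathbf E\Big(\frac S{\theta SS'+r^2}\Big)^\beta$$
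decreases strictly from $\infty$ to $0$ on $\theta>0$, because $\mathbf ES^\beta=\infty$. If $\theta=\theta(r)$ solves $\Phi_r(\theta)=1$, then
$$K(r,r)=\frac14\operatorname{Var}\log(\theta SS'+r^2)+\frac{\theta^\beta\,\Gamma(\beta)\,(\gamma+\psi(\beta))}{2\,\Gamma(1-\beta)}.\tag{1.3}$$

Our starting point is the method of Nguyen and Vu [14]. They turn the base-times-height formula into a martingale, control its increments through the diagonal entries of a projection, and treat the last few rows separately. In their setting the diagonal entries contribute only an error term. Here a row is dominated by a few entries, so each height fluctuates by a constant factor and the diagonal entries determine the limit. Our main task is to show that these entries barely change when the cutoff is lowered from a small constant to below $n^{-1/2}$.

**Notation.** For $v\in\mathbf R^n$, put $\langle v\rangle:=n^{-1}\sum_jv_j$. Functions act on vectors entrywise. We fix $R\ge1$ and consider $|z|\le R$. Constants $c,C$ may depend on $R$ and the law of $\xi$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$.

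## 2. Our approach and main lemmas

If $\alpha>1$, we assume that $\mathbf E\xi=0$. The Appendix removes this assumption. Set
$$c_0:=\alpha/200,\qquad\tau:=\beta c_0/100,\qquad\eta_*:=n^{-1/2-\tau/8}.$$
Let $\sigma_1,\dots,\sigma_n$ be the singular values of $M:=X-z$, and put
$$L(z,\eta):=\sum_j\log(\sigma_j^2+\eta^2).$$
For $\eta>0$, this is the log-determinant of $\begin{pmatrix}\eta&iM\\iM^*&\eta\end{pmatrix}$. The inverse $G$ of this matrix has norm at most $1/\eta$. Its diagonal entries are
$$x_i:=\eta(MM^*+\eta^2)^{-1}_{ii},\qquad y_i:=\eta(M^*M+\eta^2)^{-1}_{ii},$$
and they satisfy
$$\langle x\rangle=\langle y\rangle=\frac1n\sum_j\frac\eta{\sigma_j^2+\eta^2}.\tag{2.1}$$

Let $B$ be $M$ with row $i$ and column $i$ deleted. Let $\mathbf a$ and $\mathbf b$ be that row and that column, without the diagonal entry. Put
$$P_i:=\eta+\eta\,\mathbf a^T(B^*B+\eta^2)^{-1}\mathbf a,\qquad Q_i:=\eta+\eta\,\mathbf b^T(BB^*+\eta^2)^{-1}\mathbf b,$$
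$$\zeta_i:=z-X_{ii}+\mathbf a^TB^*(BB^*+\eta^2)^{-1}\mathbf b,\qquad\Delta_i:=P_iQ_i+|\zeta_i|^2.$$
Write $L^{(i)}$ for the analogue of $L$ for $B$. Taking a Schur complement gives our version of the base-times-height formula:
$$L=L^{(i)}+\log\Delta_i,\qquad x_i=Q_i/\Delta_i,\qquad y_i=P_i/\Delta_i.\tag{2.2}$$

We will use two consequences repeatedly. First, deleting an index or replacing a row changes $G$ by a matrix of rank at most two. Hence it changes $(x,y)$ by $O(1/\eta)$ in $\ell^1$.

Second, apply the Efron–Stein inequality to the independent blocks $\{X_{jl}:\max(j,l)=i\}$. This gives
$$\operatorname{Var}\big(L(z,\eta)-L(z',\eta')\big)\le n\,\mathbf E\big(\log\Delta_1(z,\eta)-\log\Delta_1(z',\eta')\big)^2.\tag{2.3}$$
In the same way, $\operatorname{Var}L\le n\mathbf E\log^2\Delta_1$.

The limit of (2.2) is the recursion found in [6]. Put $\nu(dw):=\beta w^{-1-\beta}dw$ on $(0,\infty)$. Consider the random tree in which every vertex has two independent families of children, called *out* and *in*. The edge weights $w_k$ of each family form a Poisson process of intensity $\nu$. The recursion is
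$$P=\eta+\sum_{\rm out}w_ky_k,\quad Q=\eta+\sum_{\rm in}w_kx_k,\quad\Delta=PQ+|z|^2,\quad x=\frac Q\Delta,\quad y=\frac P\Delta.\tag{2.4}$$
For i.i.d. labels $y_k\ge0$, the sum $\sum w_ky_k$ has the law of $(\Gamma(1-\beta)\mathbf Ey^\beta)^{1/\beta}S$.

Solve (2.4) at $z$ and $z'$ on the same tree, and let tildes refer to an independent tree. Define
$$K_\eta(z,z'):=\operatorname{Cov}\big(\log\Delta(z),\log\Delta(z')\big)-\int\mathbf E\Big[\log\big(1+wx(z)\tilde y(z)\big)\log\big(1+wx(z')\tilde y(z')\big)\Big]\nu(dw).\tag{2.5}$$
The kernel in our theorems is $K(|z|,|z'|):=K_0(z,z')/4$. The next lemma justifies these definitions.

**Lemma 2.1 (The tree).**

(i) *For $\eta>0$, run (2.4) from depth $k$ with arbitrary boundary values in $[0,1/\eta]$. As $k\to\infty$, the root values converge almost surely to a limit that does not depend on the boundary values.*

(ii) *As $\eta\to0$, this solution converges in probability. In the limit, $(P,Q)$ has the law of $\sqrt{\theta(|z|)}\,(S,S')$. Moreover, $K_\eta\to K_0$ pointwise.*

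We need three more lemmas, one for each range of singular values.

**Lemma 2.2 (Main contribution).** *For fixed $0<\eta\le1$, the field $(L(z,\eta)-\mathbf EL(z,\eta))/\sqrt n$ converges in finite-dimensional distributions to the centered Gaussian field with covariance $K_\eta$. The covariances also converge.*

**Lemma 2.3 (Intermediate singular values).**
$$\lim_{\eta\to0}\limsup_{n\to\infty}\sup_{|z|\le R}\frac1n\operatorname{Var}\big(L(z,\eta)-L(z,\eta_*)\big)=0.$$

**Lemma 2.4 (Last few singular values).** *The nonnegative function $L(z,\eta_*)-L(z,0)$ is $o(\sqrt n)$ in probability, both at each fixed $z$ and in $L^1(\{|z|\le R\})$.*

Lemma 2.3 is the heart of the paper and occupies Sections 3–5. Sections 6 and 7 prove the other lemmas, and Section 8 deduces the theorems.

## 3. Proof of Lemma 2.3: Opening

We first show that the diagonal entries approximately solve (2.4).

Let $t_j,t_j'$ be copies of $\xi/b_n$, independent of each other and of $X$. For $v\ge0$, put
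$$D(v):=\sum_jt_j^2v_j,\qquad D'(v):=\sum_jt_j'^2v_j.$$
The function $\Psi_n(u):=n(1-\mathbf Ee^{-ut_1^2})$ is concave and increasing. Karamata's Tauberian theorem and Potter's bounds [5] give three facts:

- $\Psi_n(u)\to\Gamma(1-\beta)u^\beta$ locally uniformly.
- For fixed $s>0$, $\Psi_n(su)/\Psi_n(u)\to s^\beta$ uniformly in $0<u\le n^{0.9}$.
- $\Psi_n(su)\ge cs^{\beta/2}\Psi_n(u)$ if $s\ge1$ and $su\le n^{0.9}$.

For a positive vector $v$, define its *scale* $\kappa(v)$ by $\langle\Psi_n(v/\kappa(v))\rangle=1$.

**Lemma 3.1.** *Let $v,v'$ be deterministic.*

(a) *We have $\kappa(v)\le C\langle v\rangle$ and $\mathbf P(D(v)>\varepsilon)\le C\Psi_n(\langle v\rangle/\varepsilon)$.*

(b) *Uniformly over $v$ with $\max v_j\le n^{1/10}\kappa(v)$, the ratio $U=D(v)/\kappa(v)$ converges in law to $S$, and*
$$\mathbf P(U>s)\le Cs^{-\beta/2}\quad(s\ge1),\qquad\mathbf P(U<1/s)\le Ce^{-cs^{\beta/2}}\quad(1\le s\le\sqrt n).$$

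(c) *Suppose that the empirical law of $(v_j,v_j')$ converges to $\mu$, with bounded second moments. Then $(D(v),D(v'))$ converges in law to $\sum_kw_k(V_k,V_k')$, where the $(V_k,V_k')$ are i.i.d. with law $\mu$.*

*Proof.* We have $\mathbf Ee^{-D(v)}=\prod_j(1-\Psi_n(v_j)/n)$. This lies between $1-\langle\Psi_n(v)\rangle$ and $e^{-\langle\Psi_n(v)\rangle}$, and it is asymptotic to the latter in (b) and (c).

Part (a) follows from Jensen's and Markov's inequalities. Part (b) follows from the last two facts above and Markov's inequality. For (c), apply the first fact to $sv+s'v'$. The bound $\Psi_n(u)\le C(1+u)$ gives the required uniform integrability. ∎

We say that *condition* $(\mathrm B_\eta)$ holds if, w.o.p.,
$$\min_i\min(P_i,Q_i)\ge n^{-\tau}\qquad\text{and}\qquad\langle x\rangle\ge n^{-\tau}.$$
The first inequality implies $x_i,y_i\le n^\tau$. It is automatic for fixed $\eta>0$, and it is the only one used in this section.

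Put $\hat P:=\eta+D(y)$ and $\hat Q:=\eta+D'(x)$. Define $\hat\Delta,\hat x,\hat y$ from these as in (2.4). Let $\hat{\mathbf E}$ denote expectation over $t,t'$ only.

**Lemma 3.2.** *Assume $(\mathrm B_\eta)$, with $\eta_*\le\eta\le C$.*

(i) *The vectors $(P_1,Q_1,\zeta_1)$ and $(\hat P,\hat Q,z)$ can be coupled so that they differ by $O(n^{-1/10})$ with probability $1-O(n^{-c_0})$.*

(ii) *If $F$ is $1$-Lipschitz and $|F|\le1$, then*
$$\mathbf E\big|\langle F(x,y)\rangle-\hat{\mathbf E}F(\hat x,\hat y)\big|^2=O(n^{-c_0}).$$

*Both statements hold jointly for two values of $(z,\eta)$.*

*Proof.* Let $T:=n^{1/100}$. With probability $1-O(n^{-c_0})$, all entries of $\mathbf a$ and $\mathbf b$ are at most $T$ in absolute value, so we may truncate at $T$. By Karamata's theorem, a truncated entry has second moment $O(T^2/n)$ and mean $O(T^2/n)$. For $\alpha>1$, the bound on the mean uses $\mathbf E\xi=0$.

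Let $H:=\eta(B^*B+\eta^2)^{-1}$. Then $\|H\|\le1/\eta$, and w.o.p.
$$\|H\|_{HS}^2\le\eta^{-1}\operatorname{tr}H\le Cn^{1+\tau}/\eta.$$
Condition on such a $B$, and split each truncated entry into its mean and its centered part. Since $\eta\ge n^{-0.6}$, the $L^2$ norm of $\sum_{j\ne l}a_ja_lH_{jl}$ is at most
$$C\Big(\frac{T^2}n\|H\|_{HS}+\frac{T^4}{n\eta}\Big)\le n^{-0.17}.$$
The matrix $B^*(BB^*+\eta^2)^{-1}$ obeys the same norm bounds, so the bilinear term in $\zeta_1$ is equally small.

Let $x^\circ,y^\circ$ be the diagonal entries after the indices $1$ and $2$ are deleted, extended by zeros. Changing the diagonal of $H$ by $O(1/\eta)$ in $\ell^1$, independently of $\mathbf a$, changes $\sum a_j^2H_{jj}$ by $O(T^2/(n\eta))$ in mean. Consequently, with probability $1-O(n^{-c_0})$, for $i=1,2$,
$$(P_i,Q_i,\zeta_i)=\Big(\eta+\sum_jX_{ij}^2y_j^\circ,\ \eta+\sum_jX_{ji}^2x_j^\circ,\ z\Big)+O(n^{-1/10}).\tag{3.1}$$
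For the same reason, $D(y)-D(y^\circ)$ and $D'(x)-D'(x^\circ)$ are $O(n^{-1/10})$ with this probability. This proves (i).

On the region $P,Q\ge n^{-\tau}/2$, the map $(P,Q,\zeta)\mapsto(x,y,\log\Delta)$ is $O(n^{2\tau})$-Lipschitz. Let $F_i^\circ$ be the value of $F$ computed from the main term in (3.1). Given the doubly deleted minor, $F_1^\circ$ and $F_2^\circ$ are independent, with a common mean $g^\circ$.

Put $g:=\hat{\mathbf E}F(\hat x,\hat y)$. The preceding estimates give
$$\mathbf E|F(x_i,y_i)-F_i^\circ|+\mathbf E|g-g^\circ|=O(n^{-c_0}).$$
Hence $\mathbf E(F(x_1,y_1)-g)(F(x_2,y_2)-g)=O(n^{-c_0})$. Exchangeability of the indices gives (ii). The proof for two parameter values is identical. ∎

## 4. Proof of Lemma 2.3: Mid game

We now show that the diagonal entries are typically of order one, all the way down to $\eta_*$.

**Proposition 4.1.** *Uniformly in $|z|\le R$ and $\eta_*\le\eta\le1$, condition $(\mathrm B_\eta)$ holds. With probability $1-O(n^{-c_0/3})$,*
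$$c\le\kappa(x),\kappa(y)\le C,\qquad\langle x^2+y^2\rangle\le C,\qquad\langle x\wedge1\rangle,\langle y\wedge1\rangle\ge c.\tag{4.1}$$
*Moreover, $\mathbf E\langle x\rangle\le C$ and $\mathbf E\log^4\Delta_1\le C$.*

The proof is an induction on scales, based on two lemmas.

**Lemma 4.2.** *Condition $(\mathrm B_\eta)$ implies (4.1), with the stated probability.*

*Proof.* By concavity,
$$\langle\Psi_n(y/\kappa)\rangle\ge n^{-\tau}\langle y\rangle\,\Psi_n(n^\tau/\kappa).$$
It follows that $n^{-5\tau/\beta}\le\kappa(y)\le Cn^\tau$, and likewise for $\kappa(x)$. In particular, Lemma 3.1(b) applies to $x$ and $y$.

For a constant $N$ to be chosen, let $F_N(u):=\min(u,u^\beta,N)$. Apply Lemma 3.2(ii), after normalization, to the following functions of either coordinate:
$$u\wedge n^\tau,\qquad(u\wedge n^\tau)^2,\qquad F_N(u/2^l).$$
Here $2^l$ runs over the $O(\log n)$ relevant dyadic scales. With probability $1-O(n^{-c_0/3})$, all the resulting errors are at most $n^{-c_0/8}$. We work on this event.

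Since $\hat x\le1/D(y)$, Lemma 3.1(b) gives
$$\langle x\rangle\le C/\kappa(y),\qquad\langle x^2\rangle\le C/\kappa(y)^2+o(1).\tag{4.2}$$
In the first bound, the error was absorbed using $\langle x\rangle\ge n^{-\tau}$. Now Lemma 3.1(a) and (2.1) yield
$$\kappa(y)\le C\langle y\rangle=C\langle x\rangle\le C/\kappa(y).$$
So $\kappa(y)\le C$, and by symmetry $\kappa(x)\le C$.

For the lower bound, suppose that $\kappa(y)(\eta+\kappa(x))\le\varepsilon$. With $U=D(y)/\kappa(y)$ and $U'=D'(x)/\kappa(x)$,
$$\frac{\hat y}{\kappa(y)}\ge\frac1{\varepsilon(1+U')+R^2/U}.$$
For large $n$, we have $F_N\le2\Psi_n$ everywhere. Taking $2^l\in[\kappa(y),2\kappa(y))$, we obtain
$$2\ge\langle F_N(y/2^l)\rangle\ge\mathbf EF_N\Big(\frac1{2\varepsilon(1+S')+2R^2/S}\Big)-o(1).$$
Since $\mathbf ES^\beta=\infty$, we can fix $N$ large and $\varepsilon$ small so that the last expectation exceeds $3$. This is a contradiction. Hence $\kappa(y)\ge c$, and similarly $\kappa(x)\ge c$.

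The second moment bound now follows from (4.2). The last bounds in (4.1) follow from $\langle x\rangle\ge c\kappa(x)$ and the Paley–Zygmund inequality. ∎

**Lemma 4.3.** *Let $H$ be a deterministic positive semidefinite matrix of size $n-1$. Suppose that $\|H\|\le n^{0.6}$ and $\sum_j(H_{jj}\wedge1)\ge c'n$, where $c'>0$ is fixed. Then $\mathbf a^TH\mathbf a\ge n^{-\tau/2}$ w.o.p.*

*Proof.* We may replace $H$ by its real part. Let $\varphi$ be the characteristic function of $\xi/b_n$, and let $\xi'$ be an independent copy of $\xi$. We have
$$1-|\varphi(u)|^2=\mathbf E\big(1-\cos(u(\xi-\xi')/b_n)\big).$$
Restrict the expectation to the event that $\xi'$ is bounded and $1<|u\xi|/b_n\le2$. Potter's bounds then give
$$|\varphi(u)|\le\exp(-c|u|^{\alpha/2}/n),\qquad1\le|u|\le\sqrt n.$$

Let $h$ be a centered Gaussian vector with covariance $H$, and let $s=n^{\tau/2}$. Then
$$\mathbf Ee^{-s\mathbf a^TH\mathbf a}=\mathbf E\prod_j\varphi(\sqrt{2s}\,h_j).$$
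The average $\langle|h|\wedge1\rangle$ has mean bounded below. It is an $O(n^{-0.2})$-Lipschitz function of a standard Gaussian vector. So, w.o.p., a positive proportion of the $|h_j|$ are bounded below, and all of them are at most $n^{0.35}$.

On this event the product has modulus at most $\exp(-cs^{\alpha/4})$. Markov's inequality finishes the proof. ∎

*Proof of Proposition 4.1.* Call $\eta$ *good* if $\langle x\wedge1\rangle,\langle y\wedge1\rangle\ge c_1$ w.o.p. Here $c_1$ is a small constant, less than half the constant $c$ of Lemma 4.2.

The value $\eta=1$ is good. Indeed, $x_i\ge(1+\|\text{row }i\text{ of }M\|^2)^{-1}$, and these norms are independent and tight. The same argument applies to columns.

Suppose that $\eta\ge n^{-1/2+\tau/8}$ is good. Deleting an index changes the two averages by $o(1)$. Lemma 4.3 therefore gives $P_i,Q_i\ge n^{-\tau/2}$ for all $i$, w.o.p.

When $\eta$ decreases to $\eta'$, each of $P_i$, $Q_i$ and $x_i$ remains at least $\eta'/\eta$ times its former value. Hence $(\mathrm B_{\eta'})$ holds for all $\eta'\in[\eta n^{-\tau/2},\eta]$, and Lemma 4.2 applies at $\eta'$.

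If also $\eta'\ge n^{-1/2+\tau/8}$, apply McDiarmid's inequality to the rows. It shows that the two averages are within $o(1)$ of their medians w.o.p. So $\eta'$ is good. After $O(1/\tau)$ steps we have covered $[\eta_*,1]$.

The bound on $\mathbf E\langle x\rangle$ follows from (4.1), since $\langle x\rangle\le n^\tau$ w.o.p. On the event (4.1), Lemma 3.1(b) and the bound $\hat\Delta\ge\eta^2$ give $\hat{\mathbf E}\log^4\hat\Delta\le C$.

Lemma 3.2(i) transfers this bound to $\Delta_1$, outside an event of polynomially small probability. That event is harmless, because
$$\eta^2\le\Delta_1\le n^C(1+\|\mathbf a\|+\|\mathbf b\|+|X_{11}|)^4$$
implies $\mathbf E\log^8\Delta_1=O(\log^8n)$. ∎

## 5. Proof of Lemma 2.3: End game

It remains to show that two solutions of (2.4) at $\eta=0$, driven by the same weights, coincide. This is bivariate uniqueness in the sense of Aldous and Bandyopadhyay [2].

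**Lemma 5.1.** *Let $\mu$ be a law of $(x,y,x',y')\in[0,\infty)^4$ with finite second moments, such that $\mathbf Ex=\mathbf Ey>0$ and $\mathbf Ex'=\mathbf Ey'>0$. Suppose that $\mu$ is invariant when (2.4) is applied to both pairs, with $\eta=0$, the same $z$ and the same weights.*

*Then $(x,y)=(x',y')$ almost surely, and $(P,Q)$ has the law of $\sqrt{\theta(|z|)}\,(S,S')$.*

*Proof.* Write $(P,Q)=(k_yS,k_xS')$, where $k_y^\beta=\Gamma(1-\beta)\mathbf Ey^\beta$ and $k_x$ is defined similarly. By invariance, $\mathbf Ex/\mathbf Ey=k_x/k_y$. So $k_x=k_y$.

Taking $\beta$-th moments gives $\Phi_{|z|}(k_xk_y)=1$. This identifies the law of $(P,Q)$. In particular, $(x,y)$ and $(x',y')$ have the same law, and all four variables are positive.

Now feed the labels $x_-:=x\wedge x'$ and $y_+:=y\vee y'$ into the recursion. The two sums become $P_+=k_+S$ and $Q_-=k_-S'$, and the outputs are
$$x^*=\frac1{P_++|z|^2/Q_-},\qquad y^*=\frac1{Q_-+|z|^2/P_+}.$$
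By monotonicity, $x^*$ is at most both original $x$-outputs, and $y^*$ is at least both original $y$-outputs. Invariance therefore gives
$$\mathbf E(x^*)^\beta\le\mathbf Ex_-^\beta,\qquad\mathbf E(y^*)^\beta\ge\mathbf Ey_+^\beta.$$
On the other hand, a direct computation gives
$$\frac{\mathbf E(x^*)^\beta}{\mathbf Ex_-^\beta}=\Phi_{|z|}(k_+k_-)=\frac{\mathbf E(y^*)^\beta}{\mathbf Ey_+^\beta}.$$
So both inequalities are equalities. In particular, $x^*$ equals the smaller of the two $x$-outputs almost surely.

Suppose that $\mathbf P(y\ne y')>0$. Since $y$ and $y'$ have the same law, both $y>y'$ and $y<y'$ have positive probability. There are infinitely many children, so $P_+>\max(P,P')$ almost surely. Then $x^*$ is strictly smaller than both $x$-outputs, a contradiction.

Hence $y=y'$. The same argument applied to $y^*$ gives $x=x'$. ∎

*Proof of Lemma 2.3.* By (2.3) and a diagonal argument, it suffices to prove the following. Whenever $z_n\to z$ and $\eta_*\le\eta_n\to0$,
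$$\log\Delta_1(z_n,\eta_n)-\log\Delta_1(z_n,\eta_*)\to0\quad\text{in }L^2.\tag{5.1}$$
Use primes for the quantities at $\eta_*$. We claim that $\langle|x-x'|+|y-y'|\rangle\to0$ in probability.

Otherwise, along a subsequence, we can choose realizations of $X$ with three properties:

- this average stays bounded below;
- (4.1) holds at both parameters;
- the error in Lemma 3.2(ii) tends to zero for each function in a countable determining family.

Take a weak limit point of the empirical laws of $(x_i,y_i,x_i',y_i')$. By Lemma 3.1(c), (2.1) and (4.1), it satisfies the hypotheses of Lemma 5.1. It is therefore supported on the diagonal. As the second moments are bounded, this contradicts the first property.

By the claim and Lemma 3.1(a), the differences between the two values of $\hat P$, and between those of $\hat Q$, tend to zero in probability. By (4.1) and Lemma 3.1(b), $\log\hat P$ and $\log\hat Q$ are tight. Lemma 3.2(i) now gives (5.1) in probability. The fourth moment bound of Proposition 4.1 upgrades this to $L^2$. ∎

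## 6. Proof of Lemmas 2.1 and 2.2

### The recursion for fixed $\eta$

The proof of Lemma 2.1(i) adapts a symmetry argument for matchings on trees; see [19].

The root value $x$ increases with the children's $x$-values and decreases with their $y$-values. The opposite holds for $y$. So the iterates from the boundary values $(0,1/\eta)$ and $(1/\eta,0)$ converge monotonically to solutions $(x_-,y_+)$ and $(x_+,y_-)$. These two sequences enclose all other iterates.

For any solution, Mecke's formula for Poisson processes gives
$$\mathbf E\,x(P-\eta)=\int\mathbf E\frac{wx\tilde y}{1+wx\tilde y}\,\nu(dw)=\mathbf E\,y(Q-\eta).\tag{6.1}$$
Since $xP=yQ$, it follows that $\mathbf Ex=\mathbf Ey$. Thus
$$\mathbf Ey_+=\mathbf Ex_-\le\mathbf Ex_+=\mathbf Ey_-\le\mathbf Ey_+,$$
and the two solutions coincide. This proves Lemma 2.1(i).

Fix $z,z'$ and $s\in[0,1]$. We define a joint recursion for labels $(x,y,x',y')$. Each family of children has a shared part of intensity $s\nu$, used in both recursions. It also has two independent private parts of intensity $(1-s)\nu$, each used in only one recursion.

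By Lemma 2.1(i), the joint recursion has a unique invariant law $\mu_s$ on $[0,1/\eta]^4$. Uniqueness and compactness show that $\mu_s$ is continuous in $s$. Define the continuous functions
$$\mathcal V(s):=\operatorname{Cov}(\log\Delta,\log\Delta'),\qquad\mathcal E(s):=\int\mathbf E\big[\log(1+wx\tilde y)\log(1+wx'\tilde y')\big]\nu(dw).$$
Here tildes refer to an independent sample of $\mu_s$. Note that $K_\eta(z,z')=\mathcal V(1)-\mathcal E(1)$.

**Lemma 6.1.** *Let $I\subset\{1,\dots,n\}$ with $|I|/n\to p>0$. Form $X'$ by keeping each entry of $X$ in $I\times I$ independently with probability $r$, and resampling all other entries. Use primes for $X'-z'$.*

*Then the empirical law of $(x_i,y_i,x_i',y_i')_{i\in I}$ converges in probability to $\mu_{pr}$. For $i\in I$, the conditional law of $(\Delta_i,\Delta_i')$ given the two minors converges in probability to that of $(\Delta,\Delta')$, with $s=pr$.*

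*Proof.* By Lemmas 3.2(ii), 3.1(c) and 2.1(i), the empirical law for each single matrix converges to the tree law. By exchangeability, the same holds when the indices are restricted to $I$.

Formula (3.1) holds for both matrices. The proof of Lemma 3.2(ii) therefore applies to the pair, with indices in $I$.

Consider a subsequence along which the joint empirical law on $I$ tends to $\mu$. For $i\in I$, the conditional Laplace transform at $(u,u')$ of the two row sums in (3.1) tends to
$$\exp\Big(-\Gamma(1-\beta)\Big[pr\,\mathbf E_\mu(uy+u'y')^\beta+(1-pr)\,\mathbf E_\mu\big((uy)^\beta+(u'y')^\beta\big)\Big]\Big).$$
The column sums are conditionally independent of the row sums, and they obey the analogous formula. This is the joint recursion with $s=pr$, so $\mu=\mu_{pr}$. Both assertions follow. ∎

*Proof of Lemma 2.1(ii).* By Lemma 6.1, the bounds (4.1) pass to the tree, uniformly in $\eta\le1$. As $\eta,\eta'\to0$, every limit point of the joint law of the two solutions satisfies the hypotheses of Lemma 5.1. The solutions are therefore Cauchy in probability, and their limit has the stated law.

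The variables $P-\eta$ and $Q-\eta$ are stable, with scales bounded above and below. So $\log^2\Delta$ is uniformly integrable. Also,
$$\int\log^2(1+wu)\,\nu(dw)=C_\beta u^\beta,$$
and $x,y$ have bounded second moments. We may thus pass to the limit in (2.5). ∎

### The martingale

As in [4], we compute conditional variances with two copies of the matrix.

Let $X'$ keep each entry of $X$ independently with probability $r$, and resample it otherwise. Let $\mathcal F_i$ be generated by the upper left $i\times i$ corners of both matrices. By (2.2), the martingale differences of $L$ are
$$Y_i=\mathbf E(\log\Delta_i\mid\mathcal F_i)-\mathbf E(\log\Delta_i\mid\mathcal F_{i-1}).$$
Define $Y_i'$ in the same way for $X'-z'$. These variables have bounded fourth moments, by Proposition 4.1.

Resampling $X'$ outside the $i\times i$ corner turns the product of the two $\mathcal F_i$-conditional expectations into a single conditional expectation. The resulting pair of matrices is that of Lemma 6.1, with $I=\{1,\dots,i\}$. Also, $\mathcal F_{i-1}$ is determined by their minors. Hence
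$$\mathbf E(Y_iY_i'\mid\mathcal F_{i-1})\to\mathcal V(pr)\quad\text{in }L^1,\qquad\text{when }i/n\to p>0.$$
Summing over $i$ gives
$$\frac1n\sum_i\mathbf E(Y_iY_i'\mid\mathcal F_{i-1})\to\int_0^1\mathcal V(pr)\,dp\quad\text{in }L^1.\tag{6.2}$$

Take $r=1$. The martingale central limit theorem [11, Corollary 3.1] states that a martingale array is asymptotically normal if its total conditional variance converges in probability to a constant and the conditional Lindeberg condition holds. The latter follows from the fourth moment bound.

Applying this to linear combinations over finitely many $z$ proves Lemma 2.2, with covariance $\int_0^1\mathcal V$. It remains to evaluate this integral.

### The covariance

Put $\rho_n(r):=\operatorname{Cov}(L,L')$ for the pair just considered. We compute it a second way, one entry at a time.

Let $h(t)$ be the change in $L$ when the entry $X_{12}$ is changed from $0$ to $t$. A $2\times2$ determinant gives
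$$h(t)=\log\big(|1+gt|^2+t^2x_1y_2\big).$$
Here $g=(M(M^*M+\eta^2)^{-1})_{12}$, and $g,x_1,y_2$ are evaluated at $X_{12}=0$. Since $\|G\|\le1/\eta$ at both ends of the perturbation,
$$|h(t)|\le2\log(1+|t|/\eta).\tag{6.3}$$
The same bound holds for a diagonal entry.

Differentiating in the retention probability of each entry gives
$$\rho_n'(r)=n(n-1)\,\mathbf E\operatorname{Cov}_t\big(h(t),h'(t)\big)+O(1).$$
Here $t$ is a copy of $\xi/b_n$, and the error comes from the diagonal entries.

Setting $X_{12}=0$ changes $G$ by $o(1)$ in probability. By exchangeability and $\|G\|_{HS}^2\le2n/\eta^2$, we have $g\to0$ in probability. By Lemma 6.1, the pairs $(x_1,x_1')$ and $(y_2,y_2')$ are asymptotically independent, with laws taken from $\mu_r$.

Furthermore, $n\mathbf P(t^2\in dw)\to\nu(dw)$. The bound (6.3) and Karamata's theorem make very small and very large $|t|$ negligible. They also give
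$$n(\mathbf E_t|h|)^2\le n^{1-2/\max(\alpha,1)+o(1)}\to0.$$
Therefore $\rho_n'(r)/n\to\mathcal E(r)$, boundedly. Since $\rho_n(0)=0$, comparison with (6.2) yields
$$\frac1r\int_0^r\mathcal V(s)\,ds=\int_0^r\mathcal E(s)\,ds.$$
Differentiating at $r=1$, we find
$$\int_0^1\mathcal V(s)\,ds=\mathcal V(1)-\mathcal E(1)=K_\eta(z,z').$$
This completes the proof of Lemma 2.2. ∎

A variance of this "vertices minus edges" form is what the nonrigorous cavity method for large deviations [17] would suggest.

## 7. Proof of Lemma 2.4

As in proofs of the circular law [18], we combine a count of the small singular values with a weak bound on the smallest one. We use the following special case of [7, Lemma A.1].

**Lemma 7.1 (Bordenave–Chafaï).** *Let $A_n$ have i.i.d. non-constant entries. There is a constant $C$, depending only on their law, such that for all deterministic complex $W$ and all $n\ge C$, $s\ge1$, $0<t\le1$,*
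$$\mathbf P\big(\sigma_{\min}(A_n+W)\le t/\sqrt n,\ \|A_n+W\|\le s\big)\le C\sqrt{\log(Cs)}\,\big(ts^2+n^{-1/2}\big).$$

Under $H_\alpha$, we have $\|A_n\|\le n^C$ with probability $1-O(1/n)$. So, for a suitable $C_1$, the set
$$E:=\{|z|\le R+1:\ \sigma_{\min}(X-z)\le n^{-C_1}\}$$
contains any given $z$ with probability $O(\sqrt{\log n/n})$. By Fubini's theorem and Markov's inequality, its area is at most $n^{-0.49}$ with probability $1-o(1)$.

Write $L_*=L(\cdot,\eta_*)$ and $L_0=L(\cdot,0)$. The inequality $\log(1+u)\le\frac u{1+u}(1+\log(1+u))$ and (2.1) give
$$0\le L_*(z)-L_0(z)\le Cn\eta_*\langle x\rangle\log n,\qquad z\notin E.\tag{7.1}$$
By Proposition 4.1, the right side has mean $O(n^{1/2-\tau/8}\log n)$. This proves the pointwise assertion, and it handles the integral outside $E$.

To treat $E$, apply Proposition 4.1, with $R+2$ in place of $R$, on a fine grid of parameters. W.o.p., $\langle x\rangle\le2n^\tau$ for all $|z|\le R+2$ and all $\eta\ge\eta_*$. Consequently,
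$$|\nabla L_*|\le2\sum_j\frac{\sigma_j}{\sigma_j^2+\eta_*^2}\le Cn\int_{\eta_*}^\infty\langle x(\eta)\rangle\frac{d\eta}\eta\le n^{1+2\tau}.$$

Cover $\{|z|\le R\}$ by $O(\rho^{-2})$ discs of radius $\rho:=n^{-1/5}$. Each disc has area larger than that of $E$, so it contains a point $z_0\notin E$. On the disc of radius $4\rho$ about $z_0$, the function
$$u:=L_*(z_0)+n^{0.81}-L_0$$
is superharmonic and satisfies $u\ge L_*-L_0\ge0$. By (7.1), $u(z_0)\le2n^{0.81}$.

The weak Harnack inequality [10, Theorem 8.18], applied to truncations of $u$, bounds the average of $u^4$ over the concentric disc of radius $2\rho$ by $Cu(z_0)^4$. Summing over the discs gives $\|L_*-L_0\|_{L^4(|z|\le R)}\le Cn^{0.81}$. By Hölder's inequality,
$$\int_{E\cap\{|z|\le R\}}(L_*-L_0)\le Cn^{0.81-0.49\cdot3/4}=o(\sqrt n).\qquad∎$$

## 8. Deduction of Theorems 1.1 and 1.2

**The limit laws.** Put $W_n(z,\eta):=(L(z,\eta)-\mathbf EL(z,\eta))/\sqrt n$. By Lemmas 2.1–2.3, the field $W_n(\cdot,\eta_*)$ converges in finite-dimensional distributions to the centered Gaussian field with covariance $K_0$. The same lemmas show that $K_\eta\to K_0$ locally uniformly.

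The gradient of $\log\Delta_1$ in $z$ is bounded by a constant times the trace norm of the change in $G$ caused by deleting an index. This is $O(1/\eta)$. So (2.3) gives
$$\|W_n(z,\eta)-W_n(z',\eta)\|_{L^2}\le C|z-z'|/\eta.$$
It follows that $K_\eta$ and $K_0$ are continuous. For fixed $\eta$, it also follows that $\int\nabla^2f\,W_n(\cdot,\eta)$ is approximated in $L^2$ by Riemann sums, uniformly in $n$.

By Lemmas 2.2 and 2.3, the integral $\int\nabla^2f\,W_n(\cdot,\eta_*)$ is therefore asymptotically normal, with variance $\iint\nabla^2f\,\nabla^2f\,K_0$. Now use Lemma 2.4 and the identities
$$\log|\det(X-z)|=\tfrac12L(z,0),\qquad\sum_if(\lambda_i)=\frac1{4\pi}\int\nabla^2f(z)\,L(z,0)\,d^2z.$$
This gives both limit laws with deterministic centerings. Each limit has $0$ as its unique median, so these centerings are within $o(\sqrt n)$ of the medians.

**The variance.** For $t<\beta$,
$$\mathbf ES^t=\frac{\Gamma(1-t/\beta)}{\Gamma(1-t)},\qquad\int\big((1+w)^t-1\big)\nu(dw)=\frac{t\,\Gamma(1-\beta)\Gamma(\beta-t)}{\Gamma(1-t)}.$$
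Differentiating at $t=0$ gives
$$\mathbf E\log S=\gamma(\beta^{-1}-1),\qquad\operatorname{Var}\log S=\frac{\pi^2}6(\beta^{-2}-1),$$
$$\int\log^2(1+wu)\,\nu(dw)=-2u^\beta\,\Gamma(1-\beta)\Gamma(\beta)(\gamma+\psi(\beta)).$$
At $\eta=0$ we have $\mathbf Ex^\beta=\mathbf Ey^\beta=\theta^{\beta/2}/\Gamma(1-\beta)$. Substituting into (2.5) gives (1.3). Since $\theta(0)^\beta=\Gamma(1-\beta)/\Gamma(1+\beta)$, the formula in (1.1) follows.

For positivity, note that
$$-(\gamma+\psi(\beta))=\sum_{k\ge0}\frac{1-\beta}{(k+\beta)(k+1)}\le\frac{\pi^2(1-\beta)}{6\beta}.$$
Hence $K(0,0)\ge\pi^2(1-\beta)/(12\beta)>0$.

Since $\theta(r)\le\theta(0)$, formula (1.3) shows that $K(r,r)\to0$ as $r\to\infty$. If $V$ vanished identically, then by the Cauchy–Schwarz inequality $z\mapsto K(|z|,0)$ would be harmonic and would vanish at infinity. This contradicts $K(0,0)>0$.

**The mean.** Take $z=0$. On the tree, $x$ and $y$ have the law of $(\eta+kS)^{-1}$. Here $k=k(\eta)$ is the smooth solution of
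$$k^\beta=\Gamma(1-\beta)\,\mathbf E(\eta+kS)^{-\beta}.$$
Put
$$\mathcal B(\eta):=2\,\mathbf E\log(\eta+kS)-k^{2\beta}\,\Gamma(\beta)/\Gamma(1-\beta).$$
Identity (6.1) reads
$$\mathbf E\frac{kS}{\eta+kS}=\frac{\beta k^{2\beta}\,\Gamma(\beta)}{\Gamma(1-\beta)}.$$
This says that the partial derivative of $\mathcal B$ in $k$ vanishes. Hence $\mathcal B'(\eta)=2\mathbf Ex$.

By (2.1) and Lemma 6.1, $n^{-1}\partial_\eta\mathbf EL=2\mathbf E\langle x\rangle$ converges to the same quantity. As $\eta\to\infty$, both $\mathcal B(\eta)-2\log\eta$ and $n^{-1}\mathbf EL(0,\eta)-2\log\eta$ tend to zero. The latter convergence is uniform in $n$, by Hadamard's inequality and Lemma 3.1(b). Thus $n^{-1}\mathbf EL(0,\eta)\to\mathcal B(\eta)$ for every $\eta>0$.

Proposition 4.1 gives $0\le\mathbf EL(0,\eta)-\mathbf EL(0,\eta_*)\le Cn\eta$. We conclude that, in probability,
$$\frac1n\log|\det X|\to\frac12\mathcal B(0+)=\frac12\log\theta(0)+\mathbf E\log S-\frac1{2\beta}.$$
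This is (1.2). ∎

## Appendix: Simplifying the model

Suppose that $\alpha>1$ and $\mathbf E\xi\ne0$. Subtracting the mean from every entry preserves $H_\alpha$ with the same $b_n$. It changes $X$ by a matrix of rank one.

By the interlacing of singular values, $n\eta\langle x\rangle$ changes by at most $1$. Moreover, $L(z,\eta_*)$ changes by $O(\log n)$, uniformly in $|z|\le R$, with probability $1-o(1)$.

The proof of Lemma 2.4 uses only Lemma 7.1 and upper bounds on $\langle x\rangle$. It therefore applies to the original matrix. The two matrices thus have the same $L(z,0)$ up to $o(\sqrt n)$ in probability, both pointwise and in $L^1$. Both theorems follow in general.
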